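\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ta}{\theta}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\Dj}{\Delta_j}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\w}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title{A short proof of global well-posedness for the 2-D Boussinesq system
with temperature-dependent viscosity and supercritical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhai, Dong and Chen on the Boussinesq system in $\R^2$ with nearly constant viscosity and thermal dissipation of order $2/3<\alpha\le1$. The velocity gradient is first bounded in $L^4$ of space-time, without any regularity of the temperature. The remaining estimates are then linear, and uniqueness follows from an $L^2$ estimate. The admissible oscillation of the viscosity is an absolute constant.
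\end{abstract}

\section{Introduction and the main result}

The subject of this paper is the following initial value problem in $\R^2$:
\begin{equation}\label{B}
\left\{\begin{aligned}
&\partial_t\ta+u\cdot\na\ta+|D|^\alpha\ta=0,\\
&\partial_tu+u\cdot\na u-\dv(2\mu(\ta)d(u))+\na\Pi=\ta e_2,\\
&\dv u=0,\\
&(\ta,u)|_{t=0}=(\ta_0,u_0).
\end{aligned}\right.
\end{equation}
The unknowns are the temperature $\ta$, the velocity $u$ and the pressure $\Pi$. We write $d(u)$ for the symmetric part of $\na u$, $e_2=(0,1)$ and $|D|^\alpha=(-\Delta)^{\alpha/2}$. The viscosity law $\mu:\R\to\R$ is a Lipschitz function.

Systems of this kind describe flows driven by buoyancy. If heat is conducted according to
\[
\partial_t\ta+u\cdot\na\ta-\dv(\kappa(\ta)\na\ta)=0
\]
with $\kappa$ bounded below, the viscosity may vary by a large amount. Wang and Zhang \cite{WZ} proved global regularity in the plane, Sun and Zhang \cite{SZ} treated bounded domains, and He and Liao \cite{HeL} lowered the regularity of the data. For constant coefficients, global regularity is known with partial dissipation \cite{Chae,HL} and in many cases of fractional dissipation; see \cite{HKR} and the recent papers \cite{LWXY,SWXY}. For a viscosity that is transported without diffusion, see Liao and Zimmermann \cite{LZ}.

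For \eqref{B} with $\mu$ close to a constant, Abidi and Zhang \cite{AZ} proved global well-posedness when $\alpha=1$. Zhai, Dong and Chen \cite{ZDC} extended their method to $2/3<\alpha\le1$, for rough data, with bounds uniform in time and a decay rate. Later Dong, Ye and Zhai \cite{DYZ} obtained global regularity for every $\alpha>0$, again for nearly constant viscosity.

We give a simpler proof of the main theorem of \cite{ZDC}, in the following slightly stronger form.

\begin{theorem}\label{main}
There is an absolute constant $\e_0\in(0,1/2]$ with the following property. Let
\begin{equation}\label{exp}
\frac23<\alpha\le1,\quad \frac4{3\alpha-2}<p<\infty,\quad \frac{\alpha}{2\alpha-1}<q<2,\quad
3-2\alpha<s_0<\frac{4\alpha}q-8\alpha+6 .
\end{equation}
Let $\ta_0\in L^q\cap\dot H^{-s_0}\cap H^{\alpha/2}\cap B^{\alpha/2}_{p,\infty}$, let $u_0\in H^1$ be divergence free, and let
\begin{equation}\label{small}
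\|\mu-1\|_{L^\infty}\le\e_0 .
\end{equation}
Then \eqref{B} has exactly one global solution with
\begin{align}
&u\in C([0,\infty);H^1)\cap\tL^2(\R^+;\dot B^{3/2}_{2,\infty})\cap L^1_{loc}(\R^+;B^1_{\infty,1}),
\qquad\partial_tu\in L^2(\R^+;L^2),\label{classu}\\
&\ta\in C([0,\infty);L^q\cap\dot H^{-s_0}\cap H^{\alpha/2})\cap L^\infty(\R^+;B^{\alpha/2}_{p,\infty})
\cap L^2(\R^+;H^\alpha)\cap\tL^1_{loc}(\R^+;B^{3\alpha/2}_{p,\infty}).\label{classt}
\end{align}
Its temperature satisfies
\begin{equation}\label{decay}
\|\ta(t)\|_{L^2}\le CE_0\w{t}^{-s_0/\alpha},
\end{equation}
where $C=C(\alpha,q,s_0)$ and
\[
E_0=\mathcal E_0(1+\mathcal E_0),\qquad
\mathcal E_0=\|\ta_0\|_{\dot H^{-s_0}}+\|\ta_0\|_{L^2}+(\|u_0\|_{L^2}+\|\ta_0\|_{L^q})(1+\|\ta_0\|_{L^q}).
\]
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{ZDC} has the same conclusions. It assumes in addition that $8/(3\alpha-2)<p<1/(C\|\mu-1\|_{L^\infty})$, $1\le\mu\in W^{2,\infty}$ and $u_0\in B^{-1}_{\infty,1}$. Its further upper bound on $q$ says that the range of $s_0$ is not empty. The hypotheses on $\mu$ are written there on $[0,\infty)$. Since the temperature takes both signs, $\mu$ has to be defined on $\R$, and any Lipschitz extension satisfying \eqref{small} will do.
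\end{remark}

\begin{remark}
In \cite{ZDC}, as in \cite{AZ}, the derivative estimates for $u$ and $\ta$ depend on each other. They are closed by a logarithmic inequality, a lemma on non-concentration of energy and a bootstrap. We remove this dependence by proving the bounds in the order
\[
\text{energy}\ \Longrightarrow\ \na u\in L^4_{t,x}\ \Longrightarrow\ \text{regularity of }\ta\ \Longrightarrow\ \text{regularity of }u .
\]
The exponent $4$ suits the range of $\alpha$. A drift with $\na u\in L^4_{t,x}$ costs $1/2$ of a derivative, while the dissipation gains $3\alpha/4>1/2$ derivatives on a source that is $L^4$ in time. The last step gives $\|\na u(t)\|_{L^\infty}=O(t^{-1/2})$ near $t=0$, which replaces the Besov and Osgood argument for uniqueness. No paraproducts and no commutator estimates of negative order are used.
\end{remark}

\begin{remark}
The individual tools are known. The decay proof is a condensed version of the one in \cite{AZ,ZDC}, based on Schonbek's Fourier splitting \cite{Sch}. Maximal regularity is a standard way to handle a nearly constant viscosity, used for the Boussinesq system by De Anna \cite{DA}. The commutator formula is of Constantin--E--Titi type \cite{CET}. For H\"older drifts with supercritical dissipation see \cite{CW,Sil}, for testing with the material derivative see \cite{Hoff}, and for singular Gronwall inequalities see \cite{Hen}. We have not had access to the text of \cite{DYZ}, so our comparison of proofs is with \cite{ZDC}, and some overlap with \cite{DYZ}, especially in Proposition \ref{P2}, is possible. No result of \cite{AZ,DYZ,ZDC} is used below.
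\end{remark}

Section 2 collects the linear tools. Section 3 contains the a priori estimates, and Section 4 deduces existence and uniqueness.

\medskip
\noindent\textbf{Notations.} We put $\|\cdot\|_r=\|\cdot\|_{L^r(\R^2)}$, $L^a_T(X)=L^a(0,T;X)$, $\R^+=[0,\infty)$, $\w t=1+t$ and $\delta_yg(x)=g(x-y)-g(x)$. The Leray projector is $\PP$. Constants $C,c>0$ depend only on the exponents. A constant $K$ may also depend on upper bounds for $\|\mu'\|_{L^\infty}$ and for the norms of the data in Theorem \ref{main}, but never on time. A constant $K_T$ may in addition grow with $T$. A function of $(t,x)$ is called \emph{smooth} if it belongs to $C^1([0,T];H^m)$ for every $m$.

\section{Preliminaries}

Let $(\Dj)_{j\ge-1}$ be the inhomogeneous dyadic blocks of \cite[Chapter 2]{BCD}. For $j\ge0$, $\Dj$ is convolution with $h_j=4^jh(2^j\cdot)$, where $h$ is a Schwartz function with spectrum in an annulus. The Besov and Chemin--Lerner norms are
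\[
\|g\|_{B^s_{r,k}}=\big\|(2^{js}\|\Dj g\|_r)_j\big\|_{\ell^k},\qquad
\|g\|_{\tL^a_T(B^s_{r,k})}=\big\|(2^{js}\|\Dj g\|_{L^a_T(L^r)})_j\big\|_{\ell^k},
\]
and $H^s=B^s_{2,2}$. The homogeneous norms use the blocks $(\dot\Delta_j)_{j\in\mathbb Z}$, which agree with $\Dj$ for $j\ge0$.

\begin{lemma}[{\cite[Lemmas 2.1, 2.2 and 2.4]{BCD}}]\label{bern}
There are absolute constants $C,c_0>0$ such that, for $1\le a\le r\le\infty$,
\begin{align*}
\|\Dj g\|_r&\le C2^{2j(1/a-1/r)}\|\Dj g\|_a,& \|\na\Dj g\|_r&\le C2^j\|\Dj g\|_r&&(j\ge-1),\\
2^j\|\Dj g\|_r&\le C\|\na\Dj g\|_r,& \|e^{t\Delta}\PP\Dj g\|_r&\le Ce^{-2c_04^jt}\|\Dj g\|_r&&(j\ge0).
\end{align*}
\end{lemma}

We shall use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|g\|_r\le C\|g\|_2^{2/r}\|\na g\|_2^{1-2/r}\qquad(2\le r<\infty),
\end{equation}
the elementary bound
\begin{equation}\label{sum}
\sum_{j\ge0}2^{ja}e^{-c2^{jb}t}\le Ct^{-a/b}\qquad(a,b,t>0),
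\end{equation}
and three estimates for differences:
\begin{equation}\label{diff}
\|\delta_yg\|_r\le|y|\|\na g\|_r,\qquad
\|\delta_yg\|_\infty\le C|y|^{1/2}\|\na g\|_4,\qquad
\|\delta_yg\|_r\le C|y|^s\|g\|_{B^s_{r,\infty}}\quad(0<s<1).
\end{equation}
The second is Morrey's inequality. The third follows by summing $\|\delta_y\Dj g\|_r\le C\min(1,2^j|y|)\|\Dj g\|_r$ over $j$. The same summation gives $\|\delta_yg\|_{L^r_T(L^r)}\le C|y|^s\|g\|_{\tL^r_T(B^s_{r,\infty})}$.

\begin{lemma}\label{comm}
Let $\ta,u$ be smooth with $\dv u=0$. For $j\ge0$ put
\[
R_j=[\Dj,u\cdot\na]\ta,\qquad Q_j=[\Dj,\mu(\ta)]d(u).
\]
Let $1/r=1/r_1+1/r_2$ and $s_1,s_2\in(0,1]$. If $\|\delta_y\ta\|_{r_1}\le A|y|^{s_1}$ for all $y$, then
\[
\|Q_j\|_r\le C\|\mu'\|_{L^\infty}A\,2^{-js_1}\|\na u\|_{r_2}.
\]
If also $\|\delta_yu\|_{r_2}\le B|y|^{s_2}$ for all $y$, then
\[
\|R_j\|_r\le CAB\,2^{j(1-s_1-s_2)}.
\]
The same holds when all Lebesgue norms are taken over $(0,T)\times\R^2$.
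\end{lemma}

\begin{proof}
We have $R_j(x)=\int\na h_j(y)\cdot\delta_yu(x)\,\ta(x-y)\,dy$ and $\int\na h_j(y)\cdot\delta_yu\,dy=\Dj\dv u=0$. Hence
\[
R_j=\int\na h_j(y)\cdot\delta_yu\;\delta_y\ta\,dy,\qquad\text{while}\qquad
Q_j=\int h_j(y)\,\delta_y(\mu(\ta))\,d(u)(\cdot-y)\,dy .
\]
Apply the inequalities of Minkowski and H\"older, and rescale $y$.
\end{proof}

\begin{lemma}\label{heat}
There is an absolute constant $C_0$ such that smooth solutions of $\partial_tv-\Delta v=\PP(\dv F+f)$ satisfy
\[
\|\na v\|_{L^4_T(L^4)}\le C_0\big(\|\na v(0)\|_2+\|f\|_{L^2_T(L^2)}+\|F\|_{L^4_T(L^4)}\big).
\]
\end{lemma}

\begin{proof}
By linearity we may treat two cases separately. If $F=0$, testing with $-\Delta v$ bounds $\na v$ in $L^\infty_T(L^2)\cap L^2_T(\dot H^1)$, and \eqref{GN} applies. If $v(0)=0$ and $f=0$, then
\[
\na v=\int_0^t\Delta e^{(t-\tau)\Delta}G(\tau)\,d\tau,\qquad G=\na\Delta^{-1}\PP\dv F .
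\]
The Riesz transforms are bounded on $L^4$. The map $G\mapsto\na v$ is bounded on $L^4_T(L^4)$, uniformly in $T$, by the classical maximal regularity of the heat equation \cite[Theorem 7.3]{LR}.
\end{proof}

\begin{lemma}\label{trans}
Let $\ta,u$ be smooth, with $\dv u=0$ and $\partial_t\ta+u\cdot\na\ta+|D|^\alpha\ta=0$. Then $\|\ta(t)\|_q\le\|\ta_0\|_q$, and for $j\ge0$ and $2\le r<\infty$,
\begin{equation}\label{blockt}
\|\Dj\ta(t)\|_r\le e^{-c2^{j\alpha}t}\|\Dj\ta_0\|_r+\int_0^te^{-c2^{j\alpha}(t-\tau)}\|R_j(\tau)\|_r\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the maximum principle of \cite{CC}. To obtain it, test the equation with $\Phi'(\ta)$, where $\Phi(z)=(z^2+\eta^2)^{q/2}-\eta^q\le|z|^q$. The dissipative term is nonnegative because $\Phi$ is convex, and we let $\eta\to0$.

For the second, $g=\Dj\ta$ solves $\partial_tg+u\cdot\na g+|D|^\alpha g=-R_j$. Test with $|g|^{r-2}g$ and use the generalized Bernstein inequality \cite{CMZ,Li}: for $2\le r<\infty$, $0<\alpha<2$ and any dyadic block $g$ of index $j\ge0$,
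\[
\int|g|^{r-2}g\,|D|^\alpha g\,dx\ge c2^{j\alpha}\|g\|_r^r .\qedhere
\]
\end{proof}

\section{The key a priori estimates}

Throughout this section the hypotheses of Theorem \ref{main} hold, $\mu\in C^\infty$, and $(\ta,u)$ is a smooth solution of \eqref{B} on $[0,T]$. We set
\[
\sigma=\frac\alpha2-\frac2p,\qquad\gamma=\frac{1-\sigma}\alpha .
\]
It follows from \eqref{exp} that
\begin{equation}\label{ranges}
p>4,\qquad q>1,\qquad 1<s_0<2,\qquad 0\le1-\alpha<\sigma<\tfrac12,\qquad\tfrac12<\gamma<1 .
\end{equation}
We write the velocity equation as
\begin{equation}\label{stokes}
\partial_tu-\Delta u=\PP\big(\dv(2(\mu(\ta)-1)d(u))+f\big),\qquad f=\ta e_2-u\cdot\na u .
\end{equation}
Besides $\e_0\le1/2$, two conditions will be imposed on $\e_0$, in Proposition \ref{P2} and Lemma \ref{Lu}. Both involve only absolute constants.

\subsection{The basic energy estimate and the decay of $\ta$}

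\begin{proposition}\label{P1}
The estimate \eqref{decay} holds on $[0,T]$, and for $1\le a\le\infty$,
\begin{equation}\label{energy}
\|\ta\|_{L^a_T(L^2)}+\|u\|_{L^\infty_T(L^2)}+\|\na u\|_{L^2_T(L^2)}+\|u\|_{L^4_T(L^4)}\le K .
\end{equation}
\end{proposition}

\begin{proof}
Let $M(t)=\int_0^t\|\ta u\|_1\,d\tau$. Since $\mu\ge1/2$ and $2\|d(u)\|_2^2=\|\na u\|_2^2$, we have $\frac d{dt}\|u\|_2^2+\|\na u\|_2^2\le2\|\ta u\|_1$. Therefore
\begin{equation}\label{en}
\|u(t)\|_2^2+\|\na u\|_{L^2_t(L^2)}^2\le\|u_0\|_2^2+2M(t),\qquad
\|u(t)\|_2\le\|u_0\|_2+\|\ta\|_{L^1_t(L^2)} .
\end{equation}
The temperature satisfies $\frac d{dt}\|\ta\|_2^2+2\|\ta\|_{\dot H^{\alpha/2}}^2=0$ and, by Duhamel's formula, $|\hat\ta(t,\xi)|\le|\hat\ta_0(\xi)|+|\xi|M(t)$. Splitting the frequencies at $\rho=(3/\w t)^{1/\alpha}$ gives
\[
\frac d{dt}\big(\w t^6\|\ta\|_2^2\big)\le6\w t^5\int_{|\xi|\le\rho}|\hat\ta|^2\,d\xi
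\le C\w t^5\big(\rho^{2s_0}\|\ta_0\|_{\dot H^{-s_0}}^2+\rho^4M(t)^2\big).
\]
As $M$ is nondecreasing and $2s_0/\alpha<4/\alpha<6$, integration yields
\begin{equation}\label{split}
\|\ta(t)\|_2\le C\mathcal E_0\w t^{-s_0/\alpha}+C\w t^{-2/\alpha}M(t).
\end{equation}

We use \eqref{split} twice. By Lemma \ref{trans}, \eqref{GN} and \eqref{en},
\[
M(t)\le\|\ta_0\|_q\int_0^t\|u\|_{q/(q-1)}\,d\tau\le C\|\ta_0\|_q\,t^{3/2-1/q}\big(\|u_0\|_2+M(t)^{1/2}\big),
\]
so that $M(t)\le C\mathcal E_0\w t^{3-2/q}$. Put $b=2/\alpha+2/q-3$. The lower bound on $q$ means that $b<1$, and $1<s_0/\alpha$. Thus \eqref{split} and \eqref{en} give in turn
\[
\|\ta(t)\|_2\le C\mathcal E_0\w t^{-b},\qquad\|u(t)\|_2\le C\mathcal E_0\w t^{1-b},\qquad
M(t)\le C\mathcal E_0^2\w t^{2-2b}.
\]
The upper bound on $s_0$ means that $2-2b-2/\alpha<-s_0/\alpha$, so \eqref{split} now gives \eqref{decay}. Since $s_0/\alpha>1$, \eqref{energy} follows from \eqref{decay}, \eqref{en} and \eqref{GN}.
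\end{proof}

In particular $\|\Delta_{-1}\ta\|_{L^a_T(L^r)}+\|\Delta_{-1}u\|_{L^\infty_T(L^r)}\le K$ for $a\ge1$ and $r\ge2$. We use this without comment and estimate only the blocks with $j\ge0$.

\subsection{The derivative estimates for $\ta$ and $u$}

The next proposition separates the two equations. It uses nothing about the coefficient $\mu(\ta)$ except \eqref{small}.

\begin{proposition}\label{P2}
We have $\|\na u\|_{L^4_T(L^4)}+\|u\cdot\na u\|_{L^2_T(L^2)}+\|f\|_{L^2_T(L^2)}\le K$.
\end{proposition}

\begin{proof}
Let $X(t)=\|\na u\|_{L^4_t(L^4)}$ and require $\e_0\le1/(4C_0)$. When Lemma \ref{heat} is applied to \eqref{stokes}, the viscous term contributes at most $X(t)/2$. Hence
\[
X(t)\le K+2C_0\|u\cdot\na u\|_{L^2_t(L^2)} .
\]
By \eqref{energy} there are times $0=t_0<\dots<t_N=T$, with $N\le K$, such that $\|u\|_{L^4(t_k,t_{k+1};L^4)}\le1/(4C_0)$ for each $k$. H\"older's inequality on $[0,t_k]$ and on $[t_k,t_{k+1}]$ gives
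\[
X(t_{k+1})\le K+KX(t_k)+\tfrac12X(t_{k+1}).
\]
Since $X(0)=0$, induction gives $X(T)\le K$. The other two bounds follow from H\"older's inequality and \eqref{energy}.
\end{proof}

\begin{proposition}\label{P3}
For $r\in\{2,4,p\}$ and $y\in\R^2$,
\begin{align}
&\|\ta\|_{L^\infty_T(B^{\alpha/2}_{r,\infty})}+\|\ta\|_{\tL^4_T(B^{3\alpha/4}_{r,\infty})}\le K,\label{t1}\\
&\|\ta\|_{L^\infty_T(L^\infty)}\le K,\qquad\|\delta_y\ta\|_{L^\infty_T(L^\infty)}\le K|y|^\sigma,\label{t2}\\
&\|\ta\|_{\tL^\infty_T(H^{\alpha/2})}+\|\ta\|_{L^2_T(H^\alpha)}\le K.\label{t3}
\end{align}
\end{proposition}

\begin{proof}
Let $Z(t)=\|\ta(t)\|_{B^{\alpha/2}_{r,\infty}}$. Then $Z(0)\le K$, since $2\le r\le p$. By Lemma \ref{comm}, \eqref{diff} and $\alpha>2/3$,
\[
\|R_j\|_r\le C2^{j(1-\alpha)/2}\|\na u\|_4Z\le C2^{j\alpha/4}\|\na u\|_4Z .
\]
Young's convolution inequality in \eqref{blockt} therefore gives
\begin{align*}
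2^{j\alpha/2}\|\Dj\ta\|_{L^\infty_t(L^r)}+2^{3j\alpha/4}\|\Dj\ta\|_{L^4_t(L^r)}
&\le CZ(0)+C2^{-j\alpha/4}\|R_j\|_{L^4_t(L^r)}\\
&\le K+C\Big(\int_0^t\|\na u\|_4^4Z^4\,d\tau\Big)^{1/4}.
\end{align*}
In particular $Z(t)^4\le K+C\int_0^t\|\na u\|_4^4Z^4\,d\tau$. Gronwall's lemma and Proposition \ref{P2} give $Z\le K$, and \eqref{t1} follows.

Taking $r=p$ we get $\|\Dj\ta\|_\infty\le K2^{-j\sigma}$, which implies \eqref{t2}. Lemma \ref{comm} now gives $\|R_j\|_2\le K2^{-j\sigma}\|\na u\|_2$, so by \eqref{blockt} and \eqref{energy},
\[
2^{j\alpha/2}\|\Dj\ta\|_{L^\infty_T(L^2)}+2^{j\alpha}\|\Dj\ta\|_{L^2_T(L^2)}
\le C2^{j\alpha/2}\|\Dj\ta_0\|_2+K2^{-j\sigma}.
\]
The right side is square summable, which proves \eqref{t3}.
\end{proof}

\begin{proposition}\label{P4}
We have $\|\na u\|_{L^\infty_T(L^2)}+\|\partial_tu\|_{L^2_T(L^2)}\le K$.
\end{proposition}

\begin{proof}
Put $D_t=\partial_t+u\cdot\na$, $S=2\mu(\ta)d(u)$ and $w=\PP D_tu$. The velocity equation reads $w=\PP(\dv S+\ta e_2)$, so
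\[
\|w\|_2^2+\int S:\na w\,dx=\int\ta w_2\,dx .
\]
With summation over repeated indices, $w=D_tu-\na\Delta^{-1}(\partial_lu_m\partial_mu_l)$. Hence $\na w=D_t\na u+G$, where
\[
G_{ik}=\partial_iu_l\,\partial_lu_k-\partial_i\partial_k\Delta^{-1}(\partial_lu_m\partial_mu_l),
\qquad\|G\|_2\le C\|\na u\|_4^2 .
\]
Moreover $S:D_t\na u=\mu(\ta)D_t|d(u)|^2$ and $D_t\mu(\ta)=-\mu'(\ta)|D|^\alpha\ta$. It follows that
\begin{align*}
\frac d{dt}\int\mu(\ta)|d(u)|^2dx+\|w\|_2^2
&=\int\Big(\ta w_2-S:G-\mu'(\ta)(|D|^\alpha\ta)|d(u)|^2\Big)dx\\
&\le\tfrac12\|w\|_2^2+\tfrac12\|\ta\|_2^2+K\big(\|\na u\|_2+\|\ta\|_{H^\alpha}\big)\|\na u\|_4^2 .
\end{align*}
The last two terms have time integral at most $K$, by \eqref{energy}, \eqref{t3} and Proposition \ref{P2}. This bounds $\na u$ in $L^\infty_T(L^2)$ and $w$ in $L^2_T(L^2)$. Finally $\partial_tu=w-\PP(u\cdot\na u)$, and Proposition \ref{P2} bounds the last term.
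\end{proof}

\subsection{The improved derivative estimates for $\ta$ and $u$}

The remaining bounds for $u$ all come from the following counterpart of \eqref{blockt}.

\begin{lemma}\label{Lu}
For $j\ge0$ and $2\le r\le\infty$, the function $U_j(t)=2^j\|\Dj u(t)\|_r$ satisfies
\begin{equation}\label{blocku}
U_j(t)\le Ce^{-c_04^jt}U_j(0)+C\int_0^te^{-c_04^j(t-\tau)}\big(4^j\|Q_j\|_r+2^j\|\Dj f\|_r\big)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Dj((\mu(\ta)-1)d(u))=(\mu(\ta)-1)d(\Dj u)+Q_j$, whose $L^r$ norm is at most $C\e_0U_j+\|Q_j\|_r$. By Duhamel's formula for \eqref{stokes} and Lemma \ref{bern},
\[
e^{2c_04^jt}U_j(t)\le C_1U_j(0)+C_1\int_0^te^{2c_04^j\tau}\big(\e_04^jU_j+4^j\|Q_j\|_r+2^j\|\Dj f\|_r\big)\,d\tau
\]
with an absolute constant $C_1$. We require $\e_0\le c_0/C_1$ and apply Gronwall's lemma.
\end{proof}

\begin{proposition}\label{P5}
We have
\begin{align}
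&\|u\|_{\tL^\infty_T(H^1)}+\|u\|_{\tL^2_T(\dot B^{3/2}_{2,\infty})}\le K,\label{u1}\\
&\|\na u(t)\|_\infty\le C\|u(t)\|_{B^1_{\infty,1}}\le K_T\,t^{-1/2}\qquad(0<t\le T).\label{u2}
\end{align}
\end{proposition}

\begin{proof}
First take $r=2$. Lemma \ref{comm} and Propositions \ref{P2}--\ref{P4} give
\begin{align*}
\|Q_j\|_{L^\infty_T(L^2)}&\le K2^{-j\sigma}\|\na u\|_{L^\infty_T(L^2)}\le K2^{-j\sigma},\\
\|Q_j\|_{L^2_T(L^2)}&\le K2^{-3j\alpha/4}\|\ta\|_{\tL^4_T(B^{3\alpha/4}_{4,\infty})}\|\na u\|_{L^4_T(L^4)}\le K2^{-j/2}.
\end{align*}
By Young's inequality in \eqref{blocku},
\[
\|U_j\|_{L^\infty(0,T)}\le CU_j(0)+C\|\Dj f\|_{L^2_T(L^2)}+K2^{-j\sigma},\qquad
\|U_j\|_{L^2(0,T)}\le K2^{-j}+K2^{-j/2}.
\]
The first bound is square summable. For $j<0$ we have $2^{3j/2}\|\dot\Delta_ju\|_{L^2_T(L^2)}\le C\|\na u\|_{L^2_T(L^2)}$. This proves \eqref{u1}.

Now take $r=\infty$ and put $Y=1+\|u\|_{B^1_{\infty,1}}$. By Lemma \ref{comm}, \eqref{t2} and Proposition \ref{P4},
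\[
\|Q_j\|_\infty\le K2^{-j\sigma}Y,\qquad
\|\Dj f\|_\infty\le C2^{j/2}\big(\|\ta\|_4+\|u\|_4\|\na u\|_\infty\big)\le K2^{j(1-\sigma)}Y .
\]
Also $U_j(0)\le C2^j\|\na u_0\|_2$. Summing \eqref{blocku} by means of \eqref{sum}, we obtain
\[
Y(t)\le K_T\,t^{-1/2}+K\int_0^t(t-\tau)^{\sigma/2-1}Y(\tau)\,d\tau .
\]
For $\lambda>0$ let $W=\sup_{0<t\le T}e^{-\lambda t}t^{1/2}Y(t)$, which is finite. Since $e^{-z}\le z^{-\sigma/4}$ for $z>0$,
\[
W\le K_T+KW\lambda^{-\sigma/4}\sup_{t\le T}\,t^{1/2}\int_0^t(t-\tau)^{\sigma/4-1}\tau^{-1/2}\,d\tau
\le K_T+K(T/\lambda)^{\sigma/4}W .
\]
Choosing $\lambda$ so that $K(T/\lambda)^{\sigma/4}=1/2$ gives \eqref{u2}.
\end{proof}

\begin{corollary}\label{C6}
For $r\in\{2,p\}$ and $0<t\le T$,
\begin{equation}\label{t4}
\|\ta\|_{\tL^1_T(B^{3\alpha/2}_{r,\infty})}\le K_T,\qquad\|\na\ta(t)\|_\infty\le K_T\,t^{-\gamma}.
\end{equation}
\end{corollary}

\begin{proof}
Lemma \ref{comm}, \eqref{t1} and \eqref{u2} give $\|R_j(t)\|_r\le K_T2^{-j\alpha/2}t^{-1/2}$. Splitting the integral at $t/2$ shows that $\int_0^te^{-\lambda(t-\tau)}\tau^{-1/2}d\tau\le C\lambda^{-1}t^{-1/2}$. Hence \eqref{blockt} yields
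\[
\|\Dj\ta(t)\|_r\le K_T\,2^{-j\alpha/2}\big(e^{-c2^{j\alpha}t}+2^{-j\alpha}t^{-1/2}\big).
\]
Integration in time gives the first bound. For $r=p$, Lemma \ref{bern}, \eqref{sum} and \eqref{ranges} give
\[
\|\na\ta(t)\|_\infty\le K+K_T\sum_{j\ge0}2^{j(1-\sigma)}\big(e^{-c2^{j\alpha}t}+2^{-j\alpha}t^{-1/2}\big)
\le K_T\,t^{-\gamma}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The existence part}

\emph{Smooth data.} Suppose first that the data also lie in every $H^m$, and that $\mu\in C^\infty$ has bounded derivatives of all orders. For $|\beta|\le m$, Moser's inequalities \cite[Proposition 2.1]{Maj} state that
\[
\|[\partial^\beta,a]g\|_2\le C_m\big(\|\na a\|_\infty\|g\|_{H^{m-1}}+\|\na a\|_{H^{m-1}}\|g\|_\infty\big),\qquad
\|\na\mu(\ta)\|_{H^{m-1}}\le A_m\|\ta\|_{H^m}.
\]
Here $A_m$ denotes a constant depending on $m$, on $\mu$ and on a bound for $\|\ta\|_\infty$. Let $N_m=\|\ta\|_{H^m}^2+\|u\|_{H^m}^2$ with $m\ge3$. Apply $\partial^\beta$ to \eqref{B}, test with $\partial^\beta(\ta,u)$, and absorb the factor $\|\na\partial^\beta u\|_2$ into the viscous term. This gives
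\begin{equation}\label{Hm}
N_m'\le A_m\big(1+\|\na u\|_\infty^2+\|\na\ta\|_\infty^2\big)N_m .
\end{equation}
Projecting the system and its data onto the frequencies $|\xi|\le n$ turns it into an ordinary differential equation in $L^2$ (Friedrichs' method), whose solution satisfies \eqref{Hm} uniformly in $n$. Since $H^3\subset W^{1,\infty}$, every $N_m$ stays bounded on an interval whose length depends only on $\mu$ and a bound for $N_3(0)$. Ascoli's theorem then gives a smooth local solution of \eqref{B}, which can be continued as long as $N_3$ is bounded.

If its lifespan $T^*$ were finite, then \eqref{t2}, \eqref{u2} and \eqref{t4} would bound $\|\ta\|_\infty$, $\|\na u\|_\infty$ and $\|\na\ta\|_\infty$ on $[T^*/2,T^*)$, and \eqref{Hm} would bound $N_3$. So the solution is global.

\medskip
\emph{General data.} Convolve $\ta_0$, $u_0$ and $\mu$ with nonnegative mollifiers of integral one and width $1/n$. This does not increase the norms of the data, $\|\mu-1\|_{L^\infty}$ or $\|\mu'\|_{L^\infty}$. The resulting global solutions $(\ta_n,u_n)$ thus satisfy all the estimates of Section 3 uniformly in $n$.

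The sequence $(\ta_n,u_n)$ is bounded in $L^\infty(\R^+;H^{\alpha/2})$, and its time derivative is bounded in $L^2_T(H^{-1})$. By Ascoli's theorem a subsequence converges to some $(\ta,u)$ in $C([0,T];L^2_{loc})$ for every $T$, and weakly in $L^2$ at each time. The mollified laws $\mu_n$ converge uniformly, so $\mu_n(\ta_n)\to\mu(\ta)$ in $L^2_{loc}$, while $\na u_n\rightharpoonup\na u$ in $L^2_T(L^2)$. Hence $(\ta,u)$ solves \eqref{B} in the sense of distributions.

By weak lower semicontinuity and Fatou's lemma, the limit inherits the bounds of Propositions \ref{P1}--\ref{P4} and \ref{P5} and of Corollary \ref{C6}. Those with constant $K$ hold on all of $\R^+$. This proves \eqref{classu}, \eqref{classt} and \eqref{decay}, except for continuity in time.

\medskip
\emph{Continuity in time.} Each $\Dj\ta$ and $\Dj u$ is continuous with values in $L^2$, by the bound on the time derivative. By the $\tL^\infty$ bounds in \eqref{t3} and \eqref{u1}, the series $\sum\Dj\ta$ and $\sum\Dj u$ converge in $H^{\alpha/2}$ and $H^1$ respectively, uniformly in time. So $(\ta,u)\in C([0,\infty);H^{\alpha/2}\times H^1)$.

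Since $3\alpha/2>1$, \eqref{t4} gives $\na\ta\in L^1_T(L^2\cap L^\infty)$, and hence $u\cdot\na\ta\in L^1_T(L^1\cap L^2)$. The Fourier transform of $u\cdot\na\ta=\dv(\ta u)$ is bounded by $K|\xi|$, and $|\xi|^{1-s_0}$ is square integrable near $0$ because $s_0<2$. Therefore $u\cdot\na\ta\in L^1_T(L^q\cap\dot H^{-s_0})$. On $L^q\cap\dot H^{-s_0}$ the operators $e^{-t|D|^\alpha}$ form a strongly continuous contraction semigroup, so the formula
\[
\ta(t)=e^{-t|D|^\alpha}\ta_0-\int_0^te^{-(t-\tau)|D|^\alpha}(u\cdot\na\ta)\,d\tau
\]
shows that $\ta\in C([0,\infty);L^q\cap\dot H^{-s_0})$.

\subsection{The uniqueness part}

Let $(\ta,u)$ be the solution just constructed, which satisfies \eqref{u2} and \eqref{t4}. Let $(\tilde\ta,\tilde u)$ be any solution in the class \eqref{classu}--\eqref{classt} with the same data. The differences $\vartheta=\tilde\ta-\ta$ and $v=\tilde u-u$ vanish at $t=0$ and solve
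\[
\left\{\begin{aligned}
&\partial_t\vartheta+\tilde u\cdot\na\vartheta+|D|^\alpha\vartheta=-v\cdot\na\ta,\\
&\partial_tv+\tilde u\cdot\na v-\dv(2\mu(\tilde\ta)d(v))+\na\pi
=\dv\big(2(\mu(\tilde\ta)-\mu(\ta))d(u)\big)-v\cdot\na u+\vartheta e_2 .
\end{aligned}\right.
\]
Since $3\alpha/2>1+2/p$, \eqref{classt} implies $\na\vartheta\in L^1_T(L^\infty)$. So every term of the first equation lies in $L^1_T(L^2)$, and we may test it with $\vartheta$. With $V(t)=\sup_{\tau\le t}\|v(\tau)\|_2$, this and \eqref{t4} give
\[
\|\vartheta(t)\|_2\le\int_0^t\|\na\ta\|_\infty\|v\|_2\,d\tau\le K_T\,t^{1-\gamma}V(t)\qquad(t\le T).
\]
By \eqref{classu} we may test the second equation with $v$. Absorbing $\|\na v\|_2$ into the viscous term and using \eqref{u2}, we find
\[
\frac d{dt}\|v\|_2^2\le K\|\na u\|_\infty^2\|\vartheta\|_2^2+2\|\na u\|_\infty\|v\|_2^2+2\|\vartheta\|_2\|v\|_2
\le K_T\big(t^{1-2\gamma}+t^{-1/2}\big)V(t)^2 .
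\]
The coefficient is integrable on $(0,T)$ because $\gamma<1$. Gronwall's lemma gives $V=0$, and then $\vartheta=0$, on every interval $[0,T]$. Theorem \ref{main} is proved. \qed

\end{document}
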